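# Short proofs of the Dow–Steprāns–Watson theorems on reaping numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dow, Steprāns and Watson proved that the reaping numbers of a Boolean algebra take at most two consecutive values. They also proved that a colouring property of finite trees decides which pairs of them can differ. We give short, self-contained proofs of both theorems. The first is proved by merging two colours at a time. The algebras needed for the second are built by iterating a one-step extension that comes from the pigeonhole principle. Laflamme's formula for the reaping numbers is obtained along the way.

## 1. Introduction

### Definitions

Regard a Boolean algebra $B$ as an algebra of subsets of a nonempty set $X$, and put $B^+=B\setminus\{\emptyset\}$. An *$n$-colouring in $B$* is a map $f\colon X\to n=\{0,\dots,n-1\}$ whose colour classes belong to $B$. This is just an indexed finite partition of unity, so nothing depends on the representation of $B$. We write $f[a]$ for the set of colours that $f$ takes on $a$.

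A colouring *reaps* a family $A\subseteq B^+$ if it is nonconstant on every member of $A$. For $2\le k\le n$ we define the following cardinals.

- $\mathfrak r_{n,k}(B)$ is the least size of a family $A\subseteq B^+$ such that no $n$-colouring takes at least $k$ values on every member of $A$.
- $\mathfrak r_n(B)=\mathfrak r_{n,2}(B)$ is the least size of a family that no $n$-colouring reaps.
- $\mathfrak r_\omega(B)$ is the least size of a family that no colouring reaps.

They exist because no colouring reaps $B^+$. If $B$ has an atom, they all equal $1$. Otherwise they are all infinite: given a finite family, cut each atom of the subalgebra it generates into $n$ nonempty pieces. We allow empty colour classes. For infinite $B$ this changes none of the numbers, since in the atomless case classes can be subdivided.

A finite rooted tree $T$ is *$i$-branching* if every node other than a leaf has exactly $i$ children. A *$k$-branching subtree* is obtained by keeping the root and, recursively, exactly $k$ children of each kept node that is not a leaf of $T$. The property $P(i,j,k,m-1)$ says:

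> Whenever the leaves of a finite $i$-branching tree are coloured with $j$ colours, some $k$-branching subtree has at most $m-1$ colours on its leaves.

### The theorems

**Theorem 1.** *For every Boolean algebra $B$ and all $2\le k\le n$,*
$$\mathfrak r_2(B)\le \mathfrak r_{n,k}(B)\le \mathfrak r_\omega(B)\le \mathfrak r_2(B)^+ .$$

**Theorem 2.** *Let $2\le k\le i$ and $2\le m\le j$. The following are equivalent.*

- (a) *$P(i,j,k,m-1)$ holds.*
- (b) *$\lceil j/(m-1)\rceil<\lceil i/(k-1)\rceil$.*
- (c) *For every infinite cardinal $\kappa$ there is a Boolean algebra $B$ with $\mathfrak r_{j,m}(B)=\kappa$ and $\mathfrak r_{i,k}(B)=\kappa^+$.*
- (d) *There is a Boolean algebra $B$ with $\mathfrak r_{j,m}(B)<\mathfrak r_{i,k}(B)$.*

### Previous work

Balcar and Simon [3] showed that $\mathfrak r_\omega(B)$ is the least $\pi$-character of an ultrafilter on $B$, and that it equals $\mathfrak r_2(B)$ when $B$ is homogeneous or complete. Algebras with $\mathfrak r_2<\mathfrak r_\omega$ were found independently by Balcar and Simon [4] and by Dow, Steprāns and Watson [5].

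The two main theorems of [5] are Theorem 1 and the equivalence (a)⇔(d) in Theorem 2. They appear there as Theorem 3.1, with Corollary 3.2, and as Theorem 2.1. The version (c) for arbitrary $\kappa$ is stated there as a remark. Laflamme [6] proved (a)⇔(b) and deduced the formula $\mathfrak r_{i,k}=\mathfrak r_{\lceil i/(k-1)\rceil}$ conjectured in [5]. Reaping numbers have recently been extended to compact spaces and applied to Banach spaces [1].

### What is new

The contribution is the proofs. The simplest earlier proofs of the two main theorems that I know are those of [5], and the hard step of each is replaced here.

**The successor bound.** To bound $\mathfrak r_n$, the proof in [5] passes to a prime $p\ge n$ and locates a jump among the two-parameter numbers $\mathfrak r_{p,k}$. It obtains a polarized partition relation from addition modulo $p$. It then transfers that relation to the algebra, using a chain of subalgebras, a pigeonhole argument on $\kappa^+$ partitions, and a recursive choice of cells from several of them.

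We keep only the chain. Everything else is replaced by Lemma 3, an induction on the number of colours. The bound $\mathfrak r_\omega\le\mathfrak r_2^+$ then needs no primes, no partition relations and no two-parameter reaping numbers, and one chain serves for all $n$.

**The separating algebras.** The proof in [5] first constructs a suitably dense sequence of $k$-branching trees of height $\omega_1$. It does so by coding trees as points of an uncountable product and using the separability of that product; morasses are offered as an alternative. The algebra is then a quotient of a free product by an ideal defined from these trees.

We replace this by Lemma 4, a one-step extension that uses no trees, no coding and no theorem on products. It works for every $\kappa$ without change.

Section 4 contains the two finite arguments that close the cycle of implications, so no result of [5] or [6] is assumed. I claim no novelty for that section. My comparisons are with the arXiv text of [5]; I know the results of [4] and [6] but have not seen their proofs.

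## 2. Proof of Theorem 1

The idea is to merge a different pair of colours on each piece of a partition. A set that meets two pieces can be spoiled by at most one of the two mergers. Letting each piece neglect one requirement is the device familiar from near-unanimity arguments in universal algebra [2].

**Lemma 3.** *Let $q\ge2$ and let $\kappa$ be a cardinal. Let $M$ be a subalgebra of $B$ such that every family of at most $\kappa$ members of $M^+$ is reaped by a $(q+1)$-colouring in $M$. For $A\subseteq M^+$ put*
$$A{\downarrow}=\{b\in M^+ : b\subseteq a\text{ for some }a\in A\}.$$
*If $|A|\le\kappa$ and some colouring in $B$ reaps $A{\downarrow}$, then some $q$-colouring in $B$ reaps $A$.*

*Proof.* Let $g$ be an $n$-colouring that reaps $A{\downarrow}$. We use induction on $n$, for all $A$ simultaneously. If $n\le q$, then $g$ itself works. Suppose $n>q$.

Replace each $a\in A$ by a member of $M^+$ contained in $a$ on which $g$ takes as few values as possible. It suffices to reap the new family. So we may assume that
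$$g[b]=g[a]\qquad\text{whenever } b\in M^+\text{ and } b\subseteq a\in A. \tag{1}$$

Let $d_0,\dots,d_q\in M$ be the classes of a $(q+1)$-colouring that reaps $A$. Since $n\ge q+1\ge3$, there are distinct two-element sets $e_0,\dots,e_q\subseteq n$. For $l\le q$ put
$$A_l=\{a\cap d_l : a\in A,\ g[a]\ne e_l\}\setminus\{\emptyset\}\subseteq M^+ .$$
If $b\in A_l{\downarrow}$, then $g[b]$ has at least two elements, and $g[b]\ne e_l$ by (1). Merging the two colours in $e_l$ therefore turns $g$ into an $(n-1)$-colouring that reaps $A_l{\downarrow}$. By induction, some $q$-colouring $h_l$ reaps $A_l$.

Let $h$ be the $q$-colouring that agrees with $h_l$ on $d_l$ for each $l$. Every $a\in A$ meets $d_l$ for two different indices $l$, and at least one of them satisfies $g[a]\ne e_l$. For that index $a\cap d_l\in A_l$, so $h$ is nonconstant on $a$. ∎

*Proof of Theorem 1.* We may assume that $B$ is atomless, so that $\kappa=\mathfrak r_2(B)$ is infinite.

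If $|A|<\kappa$, then for every $n$ some $n$-colouring takes all $n$ values on each $a\in A$. To pass from $n$ to $n+1$, split one class $d$ by a $2$-colouring that reaps $\{a\cap d:a\in A\}$. This proves the first inequality. The second is immediate from the definitions.

For the third, note that $\mathfrak r_2\le\mathfrak r_3\le\cdots$. If all these numbers equal $\kappa$, the union of one witnessing family for each shows that $\mathfrak r_\omega\le\kappa$. Otherwise there is $q\ge2$ with $\mathfrak r_q=\kappa<\mathfrak r_{q+1}$. Fix a family $A$ of size $\kappa$ that no $q$-colouring reaps.

Build an increasing chain $(M_\alpha)_{\alpha<\kappa^+}$ of subalgebras of size $\kappa$. Let $A$ generate $M_0$, and take unions at limits. To get $M_{\alpha+1}$, adjoin the classes of a $(q+1)$-colouring that reaps $M_\alpha^+$; one exists because $\kappa<\mathfrak r_{q+1}$.

Any $\kappa$ elements of $M=\bigcup_\alpha M_\alpha$ lie in a single $M_\alpha$, so $M$ satisfies the hypothesis of Lemma 3. Hence no colouring in $B$ reaps $A{\downarrow}$, and $\mathfrak r_\omega\le|M|\le\kappa^+$. ∎

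## 3. The separating algebras: (b)⇒(c)

For the rest of the proof of Theorem 2, put $n=\lceil j/(m-1)\rceil\ge2$. Then
$$(n-1)(m-1)<j\le n(m-1),\qquad\text{and (b) is equivalent to } i>n(k-1). \tag{2}$$

Assume (b), and fix an infinite cardinal $\kappa$. Consider algebras $C$ of size $\kappa$ with distinguished pairwise disjoint nonzero elements $a_\xi$, for $\xi<\kappa$. Call $C$ *good* if every $n$-colouring in $C$ is constant on $a_\xi$ for $\kappa$ many $\xi$. The algebra of finite and cofinite subsets of $\kappa$, with $a_\xi=\{\xi\}$, is good.

**Lemma 4.** *Every good algebra $C$ has a good extension $C'$, with the same $a_\xi$, in which some $i$-colouring takes at least $k$ values on every member of $C^+$.*

*Proof.* Represent $C$ on a set $X$. Let $D$ be the algebra on $X\times i$ consisting of the sets $\bigcup_{s<i}(c_s\times\{s\})$ with $c_s\in C$. It has size $\kappa$.

For an $n$-colouring $f$ in $D$, let $\bar f(x)$ be the least colour that occurs at least $k$ times among
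$$f(x,0),\dots,f(x,i-1).$$
There is such a colour because $i>n(k-1)$. The map $\bar f$ is an $n$-colouring in $C$, since it is a function of the finitely many colourings $f(\cdot,s)$.

Choose pairwise disjoint sets $N_f\subseteq\kappa$, each of size $\kappa$, such that $\bar f$ is constant on $a_\xi$ whenever $\xi\in N_f$. This is the usual disjoint refinement argument. List the colourings $f$ in order type $\kappa$, each one $\kappa$ times, and at each step pick a suitable $\xi$ not picked before. Since $C$ is good, one is always available.

Form $Y\subseteq X\times i$ by deleting, for every $f$, all points $(x,s)$ with
$$x\in\bigcup_{\xi\in N_f}a_\xi\qquad\text{and}\qquad f(x,s)\ne\bar f(x).$$
By disjointness, each $x$ is affected by at most one $f$. So at least $k$ points of $Y$ lie above every $x\in X$.

Let $C'=\{d\cap Y:d\in D\}$. The map $c\mapsto(c\times i)\cap Y$ embeds $C$ in $C'$, and the colouring $(x,s)\mapsto s$ takes at least $k$ values on the image of each $c\in C^+$.

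Every $n$-colouring in $C'$ is the restriction of an $n$-colouring $f$ in $D$. Indeed, if its classes are $d_t\cap Y$, colour a point by the least $t$ for which it lies in $d_t$, and by $0$ if there is none. For $\xi\in N_f$ we have $f(x,s)=\bar f(x)$ on the image of $a_\xi$, so $f$ is constant there. Thus $C'$ is good. ∎

*Proof of* (b)⇒(c). Iterate Lemma 4 to get a chain $(C_\alpha)_{\alpha<\kappa^+}$ of good algebras, taking unions at limits. These unions are good because a colouring has only finitely many classes, and so belongs to an earlier stage. Let $B=\bigcup_\alpha C_\alpha$.

Any $\kappa$ members of $B^+$ lie in some $C_\alpha$, and an $i$-colouring in $C_{\alpha+1}$ takes at least $k$ values on each of them. So $\mathfrak r_{i,k}(B)>\kappa$.

Given a $j$-colouring in $B$, use (2) to merge its colours into $n$ groups of size at most $m-1$. The resulting $n$-colouring belongs to some $C_\alpha$, so it is constant on some $a_\xi$. The original colouring takes at most $m-1$ values on that $a_\xi$. So $\mathfrak r_{j,m}(B)\le\kappa$.

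Finally, Theorem 1 gives $\kappa^+\le\mathfrak r_{i,k}(B)\le\mathfrak r_{j,m}(B)^+\le\kappa^+$, which determines both values. ∎

## 4. The remaining implications

The implication (c)⇒(d) is trivial.

*Proof of* (d)⇒(a), following [5]. Let $T$ be a coloured $i$-branching tree in which every $k$-branching subtree has at least $m$ colours. Let $B$ be any algebra, and let $A\subseteq B^+$ have size less than $\mathfrak r_{i,k}(B)$.

Assign a set $X_t\in B$ to each node $t$, starting with $X$ at the root. If $t$ is not a leaf, take an $i$-colouring with at least $k$ values on every nonempty set $a\cap X_t$, $a\in A$. Assign its classes, intersected with $X_t$, to the children of $t$.

The sets at the leaves partition $X$. Give each of them the colour of its leaf. If $a\in A$ meets the set at a non-leaf, it meets the sets at $k$ or more of its children. Hence $a$ meets the sets at all leaves of some $k$-branching subtree, and so receives at least $m$ colours. Therefore $\mathfrak r_{i,k}(B)\le\mathfrak r_{j,m}(B)$, and (d) fails. ∎

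*Proof of* (a)⇒(b). Suppose (b) fails, so that $i\le n(k-1)$. Say that an $i$-branching tree with $j$-coloured leaves *escapes* a set $S\subseteq j$ if every $k$-branching subtree has a leaf whose colour is outside $S$. Let $\mathcal S$ be a family of $(m-1)$-element subsets of $j$. We show by induction on $|\mathcal S|$ that a single tree escapes all members of $\mathcal S$.

If $|\mathcal S|<n$, then by (2) some colour lies outside $\bigcup\mathcal S$. Take a single node of that colour.

Otherwise choose distinct $S_1,\dots,S_n\in\mathcal S$, and for each $l$ a tree $T_l$ that escapes all members of $\mathcal S\setminus\{S_l\}$. Attach $i$ trees to a new root, each a copy of some $T_l$, using each index $l$ at most $k-1$ times. A $k$-branching subtree enters copies with two different indices. Each $S\in\mathcal S$ is escaped by at least one of these two copies. This completes the induction.

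Taking $\mathcal S$ to consist of all $(m-1)$-element subsets of $j$ gives a counterexample to (a). ∎

This proves Theorem 2. The theorem is unchanged if $P$ is restricted to trees whose leaves all have the same positive height, since a leaf can be replaced by a monochromatic $i$-branching tree.

## 5. Consequences

**Corollary 5** ([5]). *For every $n\ge2$ and every infinite $\kappa$ there is an algebra $B$ with $\mathfrak r_n(B)=\kappa$ and $\mathfrak r_{n+1}(B)=\kappa^+$. In particular, the successor in Theorem 1 cannot be removed.*

*Proof.* Apply (b)⇒(c) with $(j,m)=(n,2)$ and $(i,k)=(n+1,2)$. ∎

**Corollary 6** (Laflamme [6]). *For every $B$ and all $2\le k\le i$, we have $\mathfrak r_{i,k}(B)=\mathfrak r_{\lceil i/(k-1)\rceil}(B)$.*

*Proof.* For the pairs $(i,k)$ and $(\lceil i/(k-1)\rceil,2)$, condition (b) fails in both orders. Hence so does (d). ∎

**Remark.** It is noted in [5] that the example constructed there, with $\kappa=\omega$, has the countable chain condition. For $\kappa=\omega$ our construction can be made to have it too.

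Maintain the property that every nonzero element meets some $a_\xi$. It lets us take $X=\bigcup_\xi a_\xi$ in Lemma 4, and it then passes to $C'$ and to unions.

Maintain also, for each $\xi$, a strictly positive finitely additive probability measure $\mu_\xi$ on the elements below $a_\xi$. In Lemma 4, extend it by
$$\mu'_\xi(b)=\int_{a_\xi}\frac{|b_x|}{|Y_x|}\,d\mu_\xi(x),$$
where $b_x$ and $Y_x$ are the sections above $x$. Because $Y\cap(a_\xi\times i)\in D$, the integrand takes finitely many values and has its level sets in $C$. So $\mu'_\xi$ is well defined and strictly positive. Take unions of the measures at limits.

In the final algebra, each $a_\xi$ meets only countably many members of any pairwise disjoint family. Every nonzero element meets some $a_\xi$, so every such family is countable.

## References

1. A. Avilés, J. Langemets, M. Martín and A. Rueda Zoca, *Transfinite Daugavet property*, arXiv:2604.14102 (2026).
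2. K. A. Baker and A. F. Pixley, *Polynomial interpolation and the Chinese remainder theorem for algebraic systems*, Math. Z. 143 (1975), 165–174.
3. B. Balcar and P. Simon, *On minimal π-character of points in extremally disconnected compact spaces*, Topology Appl. 41 (1991), 133–145.
4. B. Balcar and P. Simon, *Reaping number and π-character of Boolean algebras*, Discrete Math. 108 (1992), 5–12.
5. A. Dow, J. Steprāns and S. Watson, *Reaping numbers of Boolean algebras*, arXiv:math/9204210 (1992); Bull. London Math. Soc. 28 (1996), 591–599. Numbering refers to the arXiv version.
6. C. Laflamme, *Partitions of k-branching trees and the reaping number of Boolean algebras*, Comment. Math. Univ. Carolin. 34 (1993), 397–399.
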